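\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ov}{\overline}

\title{Lusztig's strata and the ring of conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple algebraic group over an algebraically closed field of any characteristic. We show that two elements lie in the same stratum of Lusztig's partition of $G$ if and only if their conjugacy classes are numerically proportional, i.e., have proportional intersection numbers with the general translates of all subvarieties of $G$. This happens if and only if their centralizers are numerically proportional. The two ratios are inverse to each other, and distinct strata give linearly independent classes. We compute the class of an arbitrary centralizer in the wonderful compactification and obtain a formula of Kazarnovskii--Brion type for its degree in any irreducible representation. As a consequence, the centralizers of the elements of a stratum have general orbits of the same dimension on every $G$-variety.
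\end{abstract}

\section{Introduction}

Two cycles on a connected algebraic group $G$ are numerically equivalent if they meet the general translates of any subvariety of complementary dimension in the same number of points. This is the equivalence used in Schubert's calculus. For $G$ complex and reductive, the equivalence classes form the ring of conditions of De Concini and Procesi \cite{DP2}. In this paper we determine all linear relations among the numerical classes of the conjugacy classes of a semisimple group, and all those among the numerical classes of its centralizers.

Both answers are given by the strata of G. Lusztig \cite{lustrata}. These are the fibers of a map $\phi_G$ from $G$ to the set of irreducible representations of the Weyl group $W$, built from Springer's correspondence and truncated induction. G. Carnovale proved that a stratum is a union of sheets, i.e., of maximal irreducible families of conjugacy classes of fixed dimension \cite{carn,carn2}. Orbits in one sheet deform into each other, and this allows one to compare their coordinate rings \cite{BK} or to show that if one of them is spherical then all are \cite{arzha}. A stratum, however, may be disconnected. In the complex group of type $G_2$, the class of involutions and the $8$-dimensional unipotent class are two disjoint sheets in one stratum. Nevertheless the classes in a stratum behave alike: for instance, Carnovale showed that sphericity propagates through a whole stratum \cite[\S5]{carn}. One is led to ask what the elements of a stratum have in common, and whether this can be expressed in terms of $G$ alone.

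Our main result, Theorem \ref{thm:main}, answers this question in every characteristic. It states that $x$ and $y$ lie in the same stratum if and only if their conjugacy classes $\gamma_x$ and $\gamma_y$ are numerically proportional, and if and only if their centralizers $G^x$ and $G^y$ are numerically proportional. In this case there is a positive rational number $t$ such that
$$[\gamma_x]\equiv t\,[\gamma_y]\qquad\mbox{and}\qquad [G^x]\equiv t^{-1}[G^y],$$
and there are no further linear relations among conjugacy classes or among centralizers. Thus strata can be defined without reference to the Weyl group, the Jordan decomposition or the Bruhat decomposition.

After some preliminaries in Section \ref{sec:num}, we treat centralizers in Section \ref{sec:cent}. For $G$ adjoint we show that the closure of any centralizer in the wonderful compactification meets all orbits properly. Its intersection with the closed orbit is a correspondence on the flag variety, and Theorem \ref{thm:boundary} identifies it with a positive multiple of the projection onto $\phi_G(x)$. It follows (Theorem \ref{thm:degree}) that the degree of $G^x$ in the representation of highest weight $\lambda$ is
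$$(\dim G^x)!\;\kappa_x\int_{\Pi_\lambda}\sum_i e_i(\mu)^2\,d\mu .$$
Here $\Pi_\lambda$ is the dominant part of the weight polytope, the polynomials $e_i$ form an orthonormal basis of $\phi_G(x)$, and $\kappa_x$ is a constant which can be computed by localization. For $x=1$ this is the formula of Kazarnovskii and Brion \cite{kaz,brion-picard}, which also covers semisimple $x$. The closest earlier work on other centralizers is due to B\u{a}libanu \cite{bal1,bal2,bal3}, who studied the closures of the centralizers of regular elements over $\mathbb C$ and put them in a family containing both a toric variety and the Peterson variety. Proper intersection with the boundary was proved for Bruhat cells by Brion \cite{brion-inf}.

Conjugacy classes are treated in Section \ref{sec:classes}. For the regular ones, He \cite{he} showed that they all have the same boundary in the wonderful compactification. For arbitrary classes we use no compactification. We read the intersection number of $\gamma_x$ with a subvariety from a bilinear form attached to a fiber of the Grothendieck--Springer resolution, and we prove that this form is the same for all fibers. This is what connects classes that cannot be deformed into each other. It yields the ratios between intersection numbers of conjugacy classes, though not a closed formula for the numbers themselves.

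Linear independence for conjugacy classes is established in Section \ref{sec:indep}. This is the only place where we use a case-by-case result beyond the basic properties of strata, namely Lusztig's list of the strata which contain no unipotent class in characteristic zero. In Section \ref{sec:appl} we deduce that the dimension of a general $G^x$-orbit in an arbitrary $G$-variety, and the dimension of the product of $\gamma_x$ with an arbitrary subvariety of $G$, depend only on the stratum of $x$. The case of the flag variety recovers Carnovale's result on sphericity, in all characteristics and with no classification of spherical classes.

\subsection{Notation}

Throughout, $G\neq1$ is a connected semisimple group of rank $r$ over an algebraically closed field $k$. The strata of a reductive group are the preimages of those of its adjoint group, so nothing is lost by this restriction. We fix opposite Borel subgroups $B=TU$ and $B^-$ with common maximal torus $T$. The root system is $\Phi$, the set of simple roots is $\Delta$, and $N=|\Phi|/2$. We identify $\BB=G/B$ with the variety of Borel subgroups. For $x\in G$ we denote by $\gamma_x$ its conjugacy class, by $G^x$ its \emph{scheme-theoretic} centralizer, and by $\BB_x$ the variety of Borel subgroups containing $x$. The latter has pure dimension $b_x$, and by a theorem of Steinberg and Spaltenstein \cite[II.10.15]{spalt}
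\begin{equation}\label{eq:dim}\dim G^x=r+2b_x,\qquad \dim\gamma_x=2N-2b_x.\end{equation}

Subvarieties are irreducible and locally closed. The cycle $[Z]$ of a subvariety $Z$ is that of its closure. Cycles and Chow groups have rational coefficients. We refer to \cite[Chapters 6 and 8]{fulton} for refined intersection products and to \cite{EG,brion-chow} for their equivariant version.

Let $V$ be the rational span of $\Phi$ and let $S=\bigoplus_b S^b$ be its symmetric algebra. We fix a $W$-invariant inner product on $V$ and use it to view $S$ as the ring of polynomial functions on $V$. We extend it to $S$ by $(p,q)=(p(\partial)q)(0)$, so that $(\mu^b/b!,q)=q(\mu)$ for $\mu\in V$ and $q\in S^b$. Let $c\colon S\to A^*(G/B)$ and $c^-\colon S\to A^*(G/B^-)$ be the surjective ring homomorphisms sending a character $\lambda$ to the first Chern class of $G\times^Bk_{-\lambda}$ and $G\times^{B^-}k_{\lambda}$, respectively. We use the same letters for pull-backs and equivariant lifts. A $b$-dimensional cycle $a$ on $\BB$ determines a polynomial $f_a\in S^b$ by the rule $(q,f_a)=\int_ac(q)$ for $q\in S^b$.

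We will use strata in the following form \cite[2.1--2.3]{lustrata}. The polynomials $f_C$, for $C$ running through the irreducible components of $\BB_x$, span an absolutely irreducible $W$-submodule $E_x\subset S^{b_x}$. It is isomorphic to $\phi_G(x)$ and it occurs in $S^{b_x}$ with multiplicity one. Hence $x$ and $y$ lie in the same stratum if and only if $E_x=E_y$. The set $\EE$ of all the $E_x$ does not depend on $k$. For $E\in\EE$ we denote by $p\mapsto p_E$ the orthogonal projection onto $E$, and we put
$$\Theta_E=\sum_ie_i^2\in S^W,$$
where $(e_i)$ is any orthonormal basis of $E\otimes\R$.

\section{Numerical equivalence}\label{sec:num}

In this section we recall numerical equivalence, reduce our problem to adjoint groups, and collect what we need about compactifications.

Let $Z$ and $Y$ be subvarieties of $G$ of complementary dimension. By \cite{kleiman}, for general $(g,h)\in G\times G$ the scheme $Z\cap gYh$ is finite and lies in any prescribed dense open subsets of $Z$ and $gYh$. Its length is independent of the general pair $(g,h)$, and we denote it by $(Z\cdot Y)$. If $Z$ is stable under conjugation, this is the degree of the morphism
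\begin{equation}\label{eq:degree}Y\times Z\longrightarrow G,\qquad (y,z)\mapsto zy^{-1},\end{equation}
understood to be $0$ if the morphism is not dominant. We extend the pairing to cycles by linearity, and we write $Z\equiv Z'$ if $(Z\cdot Y)=(Z'\cdot Y)$ for all $Y$. A cycle is equivalent to its left and right translates. In particular, the cycle $[G^x]$ of the scheme $G^x$ is equivalent to a positive multiple of its reduced identity component.

\begin{lemma}\label{lem:isogeny}Let $\nu\colon G\to G_{\rm ad}$ be the adjoint quotient and let $n$ be its degree.
\begin{enumerate}
\item For a cycle $Z$ on $G$ we have $Z\equiv0$ if and only if $\nu_*Z\equiv0$.
\item If $d$ is the degree of $\gamma_x\to\gamma_{\nu(x)}$, then $\nu_*[\gamma_x]=d\,[\gamma_{\nu(x)}]$ and $\nu_*[G^x]\equiv\frac nd\,[G_{\rm ad}^{\nu(x)}]$.
\end{enumerate}
\end{lemma}
\begin{proof}The morphism $\nu$ is finite and flat, so $\nu_*\nu^*=n$, and $\nu_*$ and $\nu^*$ are adjoint for the pairing. For a subvariety $Z$, the components of $\nu^*\nu_*[Z]$ are central translates of $Z$, whence $\nu^*\nu_*[Z]\equiv n[Z]$. This gives 1. The flat orbit map $G\to\gamma_{\nu(x)}$ factors both through $G_{\rm ad}$ and through $\gamma_x$. Pulling back a point along the two factorizations we get $\nu^*[G_{\rm ad}^{\nu(x)}]\equiv d\,[G^x]$, which gives 2.
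\end{proof}

\emph{From now until Theorem \ref{thm:main} we assume that $G$ is adjoint.} Let $X$ be its wonderful compactification \cite{DP1}. The following facts hold in any characteristic \cite[Chapter 6]{BKu}.

The variety $X$ is smooth, and it is the closure of $G$ in $\mathbb P({\rm End}\,M)$ for a suitable faithful projective representation $M$. Its boundary is a union of smooth divisors $D_\alpha$, for $\alpha\in\Delta$, crossing normally. The $G\times G$-orbits $O_I$ are indexed by the subsets $I\subset\Delta$, and the closure of $O_I$ is $X_I=\bigcap_{\alpha\notin I}D_\alpha$. Let $P_I\supset B$ and $P_I^-\supset B^-$ be the opposite parabolic subgroups attached to $I$, and let $G_I$ be the adjoint group of their common Levi subgroup. There is an equivariant morphism
$$\rho_I\colon X_I\longrightarrow\PP_I:=G/P_I\times G/P_I^-,$$
which identifies $O_I$ with $(G\times G)\times^{P_I\times P_I^-}G_I$. In particular $X_\emptyset=G/B\times G/B^-$. The closure of $T$ meets $X_\emptyset$ transversally, in the points $(wB,wB^-)$ for $w\in W$.

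Every weight $\lambda$ defines a line bundle $\LL_\lambda$ on $X$, additively in $\lambda$, with $\LL_\alpha=\mathcal O(D_\alpha)$ for $\alpha\in\Delta$. Its first Chern class restricts to $c(\lambda)+c^-(\lambda)$ on $X_\emptyset$. If $\lambda$ is orthogonal to $I$, its restriction to $X_I$ comes from $\PP_I$. If $\lambda$ is dominant, then $\LL_\lambda$ is generated by the matrix coefficients of the irreducible projective representation of highest weight $\lambda$.

By a \emph{toroidal compactification} we mean a smooth projective equivariant compactification $X'$ of $G$ lying over $X$, given by a subdivision of the Weyl chamber. It has finitely many orbits, with smooth closures. Each orbit $O$ is a torsor under a torus over some $O_I$, and we denote by $\rho_O\colon\ov O\to\PP_I$ the resulting morphism. A bar will always denote closure in the compactification at hand, and $T$ acts on it by conjugation.

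\begin{lemma}\label{lem:span}Let $X'$ be a toroidal compactification. Then $A_*(X')$ is spanned by the classes $\rho_O^*\xi\cap[\ov O]$, where $O$ is an orbit and $\xi$ is a Schubert class on the corresponding $\PP_I$. The same classes generate $A^T_*(X')$ as an $S$-module.
\end{lemma}
\begin{proof}The bundle $O_I\to\PP_I$ is trivial over each Schubert cell, and $A_*(G_I)$ is spanned by $[G_I]$ because the coefficients are rational \cite{groth}. Hence $A_*(O_I)$ is spanned by the preimages of Schubert varieties. The same holds for $A_*(O)$, because pull-back to a torsor under a torus is surjective. The first statement follows from the localization sequence. The second follows from the graded Nakayama lemma, since $A_*(X')=A^T_*(X')/V\!A^T_*(X')$ by \cite[\S2.3]{brion-chow}.
\end{proof}

We say that a subvariety $Z\subset G$ is \emph{in good position} in $X'$ if $\dim(\ov Z\cap O)\leq\dim Z-{\rm codim}\,O$ for every orbit $O$ meeting $\ov Z$.

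\begin{lemma}\label{lem:good}Let $Z$ be a cycle on $G$ whose components are in good position in $X'$. Then $Z\equiv0$ if and only if $\ov Z$ is numerically trivial on $X'$.
\end{lemma}
\begin{proof}Let $Y\subset G$ have complementary dimension and let $O$ be a boundary orbit. We have $\dim(\ov Y\cap O)<\dim Y$, so $\dim(\ov Z\cap O)+\dim(\ov Y\cap O)<\dim O$. By \cite{kleiman}, a general translate of $\ov Y$ does not meet $\ov Z$ in $O$. Thus $(Z\cdot Y)$ is the intersection number of $\ov Z$ and $\ov Y$ on $X'$. By the moving lemma, the classes $[\ov Y]$ with $Y\subset G$ span $A_*(X')$.
\end{proof}

\section{Centralizers in the wonderful compactification}\label{sec:cent}

In this section we compute the numerical class of a centralizer. We fix $x\in G$ and write $\gamma=\gamma_x$, $b=b_x$ and $E=E_x$. Let $X^x$ be the set of points of $X$ fixed under conjugation by $x$. It contains the closure of $G^x$.

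\begin{proposition}\label{prop:proper}For every $I\subset\Delta$ we have
$$\dim(X^x\cap O_I)\leq2b+|I|\qquad\mbox{and}\qquad\dim\rho_I(X^x\cap X_I)\leq2b.$$
In particular, the components of $G^x$ are in good position in $X$.
\end{proposition}
\begin{proof}The fixed loci of $x$ in $G/P_I$ and in $G/P_I^-$ are images of $\BB_x$, whence the second inequality.

Let $(g_1P_I,g_2P_I^-)$ lie in $\rho_I(X^x\cap O_I)$, and let $x_i$ be the image of $g_i^{-1}xg_i$ in $G_I$. The fiber of $X^x\cap O_I$ over this point is $\{h\in G_I~|~x_1h=hx_2\}$. Thus $x_1$ and $x_2$ are conjugate, and by \eqref{eq:dim} for $G_I$ this fiber has dimension $|I|+2j$, where $j=b_{x_1}=b_{x_2}$. The number $j$ is also the dimension of the fiber of $\BB_x\to G/P_I$ over $g_1P_I$, and of the fiber of $\BB_x\to G/P_I^-$ over $g_2P_I^-$. So, for a given $j$, each of these two points varies in a set of dimension at most $b-j$. The total is at most $2(b-j)+|I|+2j=2b+|I|$. The last statement follows from \eqref{eq:dim}, as $O_I$ has codimension $r-|I|$.
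\end{proof}

We now introduce some objects that will be used in the next two sections as well. Let $\tG=\{(B',g)\in\BB\times G~|~g\in B'\}$. Let $\pi\colon\tG\to G$ be the projection, and let $\tau\colon\tG\to T$ be the smooth morphism sending $(hBh^{-1},htuh^{-1})$ to $t$, for $t\in T$ and $u\in U$. The fiber $\NN_t=\tau^{-1}(t)=G\times^BtU$ has dimension $2N$, and $c$ identifies $S$ with its $G$-equivariant Chow ring. Let $T'\subset T$ be the open set where no root takes the value $1$. Then $(gT,t)\mapsto(gBg^{-1},gtg^{-1})$ is an isomorphism
\begin{equation}\label{eq:regular}G/T\times T'\simeq\tau^{-1}(T').\end{equation}

Choose a component $C$ of $\BB_x=\pi^{-1}(x)$. It lies in $\NN_s$ for some $s\in T$. Let $\VV=G\cdot C\subset\NN_s$. This is a closed subvariety of $\pi^{-1}(\gamma)$, which is flat over $\gamma$ by homogeneity and has codimension $b$ in $\NN_s$ by \eqref{eq:dim}. Let $\VV_x$ be its scheme-theoretic fiber over $x$ and let $a$ be the cycle of $\VV_x$. We define $f,J\in S^b$ by
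\begin{equation}\label{eq:fJ}f=f_a,\qquad [\VV]=c(J)\cap[\NN_s]\quad\mbox{in }A_*^G(\NN_s).\end{equation}
The components of $a$ are translates of $C$, so $f$ is a positive multiple of $f_C$. In particular it is a non-zero element of $E$. For $x$ unipotent, $J$ is up to sign a Joseph polynomial \cite{joseph}.

The proof of the next theorem specializes a correspondence from the regular semisimple locus. This idea comes from the construction of Springer representations by convolution \cite[Chapter 3]{CG}.

\begin{theorem}\label{thm:boundary}There is a rational number $\kappa_x>0$ such that, for all $p,q\in S^b$,
\begin{equation}\label{eq:boundary}\int_{\ov{[G^x]}\cdot X_\emptyset}c(p)\,c^-(q)=\kappa_x\,(p_E,q_E).\end{equation}
It satisfies
\begin{equation}\label{eq:kappa}\kappa_x\,(J,f)=(-1)^b\,\frac{|W|}{\dim E}\,(f,f).\end{equation}
\end{theorem}
\begin{proof}Let $\ZZ=\tG\times_T\tG$. It is a smooth variety carrying the cycle $a\times a$, whose support is complete and lies over $s$. Let $\Gamma\subset X\times\ZZ$ be the closure of the graph
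$$\{(h,h\cdot z,z)~|~h\in G,\ z\in\tG\}.$$
We compute in two ways the degree $n(p,q)$ of the zero-cycle
$$c(p)\,c^-(q)\cap\Bigl([\Gamma]\cdot[X_\emptyset\times\ZZ]\cdot([X]\times a\times a)\Bigr),$$
where the product is the refined one in $X\times\ZZ$, and $c(p)\,c^-(q)$ is pulled back from $X_\emptyset$.

We first multiply $[\Gamma]$ by $[X_\emptyset\times\ZZ]$, cap with $c(p)\,c^-(q)$, and push forward to $\ZZ$. This gives a class $\zeta\in A_*(\ZZ)$ such that $n(p,q)=\deg(\zeta\cdot(a\times a))$. Let $\ZZ'\simeq G/T\times G/T\times T'$ be the part of $\ZZ$ lying over $T'$. The pull-back $A_*(\BB\times\BB)\to A_*(\ZZ)$ is surjective, because $\ZZ$ is a bundle of affine spaces over $\BB\times\BB\times T$. Its composite with restriction to a fiber $G/T\times G/T$ is injective. Hence $\zeta$ is determined by its restriction to $\ZZ'$.

Over $\ZZ'$ the variety $\Gamma$ is a fiber bundle, with fiber $g_1\ov Tg_2^{-1}$ over $(g_1T,g_2T,t)$. So it meets $X_\emptyset\times\ZZ'$ transversally, along the $|W|$ sections given by $(g_1wB,g_2wB^-)$. The section indexed by $w$ pulls $c(\lambda)$ back to the class $c(w\lambda)$ on the first factor $G/T$, and $c^-(\lambda)$ to the class $c(-w\lambda)$ on the second. Therefore
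\begin{equation}\label{eq:first}n(p,q)=(-1)^b\sum_{w\in W}(wp,f)(wq,f)=(-1)^b\,\frac{|W|}{\dim E}\,(f,f)\,(p_E,q_E),\end{equation}
where the second equality is Schur orthogonality.

Next we multiply $[\Gamma]$ by $[X]\times a\times a$ first. Every point $(\xi,(B_1,x_1),(B_2,x_2))$ of $\Gamma$ satisfies $x_1\xi=\xi x_2$. So the push-forward to $X$ of this product is a class $R\in A_{r+2b}(X^x)$, and $n(p,q)=\int_{R\cdot X_\emptyset}c(p)\,c^-(q)$. By Proposition \ref{prop:proper} we have $\dim(X^x\setminus G)<r+2b$. Hence $R$ is determined by its restriction to $G$.

Over $G$ the graph is smooth over $T$, so the product can be computed in the fiber over $s$. There it is the refined pull-back of the cycle $a$ along the action map $G\times\VV_x\to\NN_s$. The map $(h,z)\mapsto(h,h\cdot z)$ identifies $G\times\VV_x$ with $G\times_\gamma\VV$. Thus the action map factors through a flat morphism $G\times\VV_x\to\VV$, whose fiber over any point of $\VV_x$ projects isomorphically onto the scheme $G^x$. It follows that our product is the flat pull-back of the zero-cycle $[\VV]\cdot a$ on $\VV_x$, whose degree is $\int_ac(J)=(J,f)$. Hence $R=(J,f)\,\ov{[G^x]}$, and
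\begin{equation}\label{eq:second}n(p,q)=(J,f)\int_{\ov{[G^x]}\cdot X_\emptyset}c(p)\,c^-(q).\end{equation}

Taking $p=q=f$ in \eqref{eq:first} and \eqref{eq:second} we see that $(J,f)\neq0$. So \eqref{eq:boundary} holds for the non-zero number $\kappa_x$ defined by \eqref{eq:kappa}. By Proposition \ref{prop:proper} the cycle $\ov{[G^x]}\cdot X_\emptyset$ is effective, and its components are products of two components of $\BB_x$. It is non-zero by \eqref{eq:boundary}. Taking $p=q=\lambda^b$ with $\lambda$ regular dominant gives $\kappa_x>0$.
\end{proof}

\begin{corollary}\label{cor:cent}The numerical class of $\kappa_x^{-1}[G^x]$ depends only on the stratum of $x$. The classes so attached to the strata are linearly independent.
\end{corollary}
\begin{proof}Let $Z=\sum_in_i\kappa_{x_i}^{-1}[G^{x_i}]$, where $b_{x_i}=b$ for all $i$. By Proposition \ref{prop:proper} and Lemmas \ref{lem:span} and \ref{lem:good}, we have $Z\equiv0$ if and only if $\rho_{I*}(\ov Z\cdot X_I)$ is numerically trivial for all $I$. This cycle has dimension $2b+|I|$ and it is supported in dimension at most $2b$, so it vanishes for $I\neq\emptyset$. For $I=\emptyset$ it is a combination of products of two $b$-dimensional cycles. By \eqref{eq:boundary} it is numerically trivial if and only if $\sum_in_i(p_{E_{x_i}},q_{E_{x_i}})=0$ for all $p,q\in S^b$. Distinct members of $\EE$ are orthogonal, so this means that the $n_i$ add up to $0$ in each stratum.
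\end{proof}

Let $\lambda$ be a dominant weight and let $d=\dim G^x$. We put
$$\deg_\lambda G^x=\int_{\ov{[G^x]}}c_1(\LL_\lambda)^d.$$
This is the number of common zeros on $G^x$, counted with multiplicity, of $d$ general matrix coefficients of the irreducible projective representation of highest weight $\lambda$. Let $\Pi_\lambda\subset V\otimes\R$ be the intersection of the convex hull of $W\lambda$ with the dominant chamber, and let $d\mu$ be the measure for which the root lattice has covolume $1$. To pass from the closed orbit to the degree we use a form of the algorithm of \cite{DP1}, which Kiritchenko \cite{kir} applied to $G$ and its Chern classes.

\begin{theorem}\label{thm:degree}For every $x\in G$ and every dominant weight $\lambda$,
$$\deg_\lambda G^x=(\dim G^x)!\;\kappa_x\int_{\Pi_\lambda}\Theta_{E_x}(\mu)\,d\mu.$$
\end{theorem}
\begin{proof}For $I\subset\Delta$ let $F_I$ be the polynomial function on $V\otimes\R$ such that
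$$F_I(\lambda)=\frac1{(2b+|I|)!}\int_{\ov{[G^x]}\cdot X_I}c_1(\LL_\lambda)^{2b+|I|}$$
for every weight $\lambda$. These functions have three properties:
\begin{enumerate}
\item[(a)] $F_\emptyset=\kappa_x\Theta_E$, by \eqref{eq:boundary} for $p=q=\lambda^b/b!$;
\item[(b)] $\partial_\alpha F_I=F_{I\setminus\{\alpha\}}$ for $\alpha\in I$, because $\LL_\alpha=\mathcal O(D_\alpha)$;
\item[(c)] $F_I(\lambda)=0$ if $I\neq\emptyset$ and $\lambda$ is orthogonal to $I$, by the second inequality in Proposition \ref{prop:proper}.
\end{enumerate}
Call $\mu$ $I$-dominant if $(\mu,\alpha)\geq0$ for all $\alpha\in I$. For $I$-dominant $\lambda$, let $\Pi_{I,\lambda}$ be the polytope of $I$-dominant points of the form $\lambda-\sum_{\alpha\in I}t_\alpha\alpha$ with all $t_\alpha\geq0$. Let $F'_I(\lambda)$ be the integral of $\kappa_x\Theta_E$ over it for the measure $\prod dt_\alpha$.

The functions $F'_I$ satisfy (a). They satisfy (c), because in that case $\Pi_{I,\lambda}$ is a point. Moving $\lambda$ in the direction of $\alpha\in I$ moves only the facet $t_\alpha=0$. This facet is $\Pi_{I\setminus\{\alpha\},\lambda}$, because $(\alpha,\beta)\leq0$ for distinct simple roots. So the $F_I'$ satisfy (b) in the interior of the $I$-dominant cone.

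By induction on $|I|$ and continuity, $F_I-F_I'$ is constant on the segment joining $\lambda$ to its orthogonal projection on $I^\perp$. It vanishes at the latter point, so $F_I=F'_I$. The statement is the case $I=\Delta$, as $\Pi_{\Delta,\lambda}=\Pi_\lambda$.
\end{proof}

\section{The classes in a stratum are proportional}\label{sec:classes}

In this section we compare the intersection numbers of conjugacy classes with a fixed subvariety $Y\subset G$ of dimension $r+2b$. Replacing $Y$ by a dense open subset, we assume that it is smooth. We use cohomology with coefficients in $\Q_\ell$, for a prime $\ell$ invertible in $k$, and we omit Tate twists.

Consider the morphism
$$m\colon Y\times\tG\longrightarrow G\times T,\qquad (y,z)\mapsto(\pi(z)y^{-1},\tau(z)).$$
For $t\in T$ let $Y_t$ be the geometric generic fiber of its restriction $Y\times\NN_t\to G$. It is empty or of pure dimension $2b$, and it maps to $\BB$. Let $H_t=H_c^{2b}(Y_t)$, and let ${\rm tr}\colon H^{4b}_c(Y_t)\to\Q_\ell$ be the trace map, in which components are counted with their multiplicities.

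We denote by $\RR_t$ the space of those $p\in S^b\otimes\Q_\ell$ for which there is $\xi_p\in H_t$ such that
$${\rm tr}(c(p)\,\eta)={\rm tr}(\xi_p\,\eta)\qquad\mbox{for all }\eta\in H_t.$$
For $p,q\in\RR_t$ we put
$$Q_t(p,q)={\rm tr}(\xi_p\,\xi_q)={\rm tr}(c(q)\,\xi_p)={\rm tr}(c(p)\,\xi_q).$$
The last two expressions show that this symmetric bilinear form does not depend on the choice of $\xi_p$ and $\xi_q$.

\begin{lemma}\label{lem:acyclic}The complex $Rm_!\Q_\ell$ on $G\times T$ is universally locally acyclic over $T$.
\end{lemma}
\begin{proof}The morphism $m$ is the composite of
$$m'\colon Y\times\tG\to\BB\times G\times T,\qquad(y,(B',g))\mapsto(B',gy^{-1},\tau(B',g)),$$
with a proper projection. Universal local acyclicity is preserved by proper direct images, so it is enough to prove it for $Rm'_!\Q_\ell$, locally on $\BB$.

Let $\Omega\subset\BB$ be an open set over which $G\to\BB$ has a section $\sigma$. Over $\Omega$ the points of $\tG$ are parametrized by triples $(o,u,t)\in\Omega\times U\times T$, with $g=\sigma(o)tu\sigma(o)^{-1}$. In these coordinates $m'=\psi\circ(m_0\times{\rm id}_T)$, where
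$$m_0(y,o,u)=(o,\sigma(o)u\sigma(o)^{-1}y^{-1}),\qquad\psi(o,g,t)=(o,\sigma(o)t\sigma(o)^{-1}g,t).$$
Here $\psi$ is an automorphism of $\Omega\times G\times T$ over $T$. So, up to $\psi$, our complex is the pull-back of the complex $Rm_{0!}\Q_\ell$ on $\Omega\times G$. Such a pull-back is universally locally acyclic over $T$ by \cite[Th. finitude, 2.16]{SGA45}.
\end{proof}

\begin{proposition}\label{prop:form}The space $\RR=\RR_t$ and the form $Q=Q_t$ do not depend on $t$. Moreover, $\RR$ is $W$-stable and $Q$ is $W$-invariant.
\end{proposition}
\begin{proof}We view $T$ as an open subset of an affine space. Any two points of $T$ lie on a curve $\Lambda\subset T$ which is open in a line. Let $H$, $\RR_\Lambda$ and $Q_\Lambda$ be defined as above, using the fiber of $m$ over a geometric generic point of $G\times\Lambda$. For the first statement it is enough to show that $(\RR_t,Q_t)=(\RR_\Lambda,Q_\Lambda)$ for each $t\in\Lambda$.

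Let $A_0$ be the strict henselization of $\Lambda$ at $t$, with fraction field $K$. Let $A$ be the strict henselization of $G\times\Lambda$ at the geometric generic point of $G\times\{t\}$. These are discrete valuation rings with a common uniformizer. As $Y\times\tG$ is flat over $T$, the base change of $m$ to $A$ is flat. So the trace maps of its two fibers are compatible with specialization \cite[XVIII, 2.9]{SGA4}, and so are cup products and the classes $c(p)$.

Every finite separable extension of $K$ is given by an Eisenstein polynomial. Hence $A\otimes_{A_0}K^{\rm sep}$ is a field, and it contains the maximal tame extension of the fraction field of $A$. Its absolute Galois group $\Sigma$ is therefore trivial in characteristic zero, and of order prime to $\ell$ in any case. By Lemma \ref{lem:acyclic}, specialization identifies $H_t$ with $H^\Sigma$.

The group $\Sigma$ acts on $H$ through a finite quotient. It preserves the bilinear form ${\rm tr}(\xi\eta)$ and the linear forms ${\rm tr}(c(p)\eta)$. So the $\Sigma$-stable complement of $H^\Sigma$ is orthogonal to $H^\Sigma$ and is killed by these linear forms. Thus an element $\xi_p$ for $H^\Sigma$ also serves for $H$. Conversely, the $\Sigma$-average of an element $\xi_p$ for $H$ serves for $H^\Sigma$. This proves the first statement.

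Let now $t\in T'$ and $w\in W$. By \eqref{eq:regular}, the map $gT\mapsto gw^{-1}T$ gives an isomorphism $\NN_t\to\NN_{w(t)}$ commuting with $\pi$. It pulls $c(wp)$ back to $c(p)$. Hence $w$ carries $(\RR_t,Q_t)$ to $(\RR_{w(t)},Q_{w(t)})$, and the second statement follows from the first.
\end{proof}

\begin{theorem}\label{thm:classes}The numerical class of $\kappa_x[\gamma_x]$ depends only on the stratum of $x$.
\end{theorem}
\begin{proof}Let $b_x=b$, and let $\gamma$, $E$, $s$, $\VV$, $f$ and $J$ be as in Section \ref{sec:cent}. Let $\VV'$ be the closure of $\VV$ in $\NN_s$, and let $F\subset Y_s$ be the geometric generic fiber of $Y\times\VV'\to G$. Since $\dim(Y\times\gamma)=\dim G$, the scheme $F$ is proper and flat over the geometric generic fiber of $Y\times\gamma\to G$. By \eqref{eq:degree} the latter is finite of length $(\gamma\cdot Y)$. So $F$ is complete, and
$$\int_Fc(q)=(\gamma\cdot Y)\,(q,f)\qquad\mbox{for }q\in S^b.$$

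The cohomology class with supports of $Y\times\VV'$ in the smooth variety $Y\times\NN_s$ restricts to a class on $Y_s$ with support in $F$. It thus defines an element $\xi\in H_s$, with ${\rm tr}(c(q)\xi)=\int_Fc(q)$. By \eqref{eq:fJ} the image of $\xi$ in $H^{2b}(Y_s)$ is $c(J)$. Hence $J\in\RR$, we may take $\xi_J=\xi$, and
\begin{equation}\label{eq:Q}Q(J,q)=(\gamma\cdot Y)\,(q,f)\qquad\mbox{for all }q\in\RR.\end{equation}

By \eqref{eq:kappa} we have $J_E\neq0$. As $\RR$ is $W$-stable and $E$ occurs only once in $S^b$, it follows that $E\subset\RR$. By Schur's lemma there is a scalar $n_Y(E)$ such that $Q(p,q)=n_Y(E)\,(p,q)$ for all $p\in\RR$ and $q\in E$. By Proposition \ref{prop:form} it depends only on $Y$ and $E$. Taking $q=f$ in \eqref{eq:Q} we get $n_Y(E)\,(J,f)=(\gamma\cdot Y)\,(f,f)$. Combining with \eqref{eq:kappa},
$$\kappa_x\,(\gamma_x\cdot Y)=(-1)^b\,\frac{|W|}{\dim E}\,n_Y(E).$$
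The right-hand side depends on $x$ only through $E$.
\end{proof}

\section{Distinct strata are independent}\label{sec:indep}

In this section we recover the stratum from the numerical class of a conjugacy class, by intersecting equivariantly with $T$.

Let $\iota\colon T\to G$ be the inclusion. For $s\in T$, the closed set $\pi(\NN_s)$ meets $T$ in the finite set $Ws$. The refined pull-back $\iota^!$, followed by push-forward to a point, is thus an $S$-linear map
$$\theta\colon A^T_*(\pi(\NN_s))\longrightarrow S.$$
It sends the class of a fixed point to $\prod_{\alpha\in\Phi}\alpha$. The variety $\NN_s$ has $|W|$ fixed points, one over each $wB$, and the tangent weights at each of them are all the roots. So the localization theorem gives
\begin{equation}\label{eq:theta}\theta\bigl(\pi_*(c(h)\cap[\NN_s])\bigr)=\sum_{w\in W}w(h)\qquad\mbox{for }h\in S^{2b}.\end{equation}
For a conjugacy class $\gamma$ of dimension $2N-2b$ we put $\Theta_\gamma=\theta([\gamma])\in S^{2b}$.

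The first assertion below extends to all classes and all characteristics Hotta's theorem \cite{hotta} that Joseph polynomials span the Springer representation.

\begin{proposition}\label{prop:theta}In the notation of Section \ref{sec:cent}, $J$ is a non-zero multiple of $f$, and
$$\Theta_{\gamma_x}=\frac{(-1)^{b}}{\kappa_x}\Bigl(\frac{|W|}{\dim E}\Bigr)^2\,\Theta_E.$$
\end{proposition}
\begin{proof}For $q\in S^b$, the class $\pi_*(c(q)\cap[\VV])$ lies in the top-dimensional equivariant Chow group of the closure of $\gamma$. Its coefficient is read off on the fiber over $x$, so by \eqref{eq:fJ}
\begin{equation}\label{eq:push}\pi_*(c(qJ)\cap[\NN_s])=(q,f)\,[\gamma]\qquad\mbox{in }A^G_*(\pi(\NN_s)).\end{equation}
By \eqref{eq:theta} we get $(q,f)\,\Theta_\gamma=\sum_ww(qJ)$.

The bilinear map $(p,q)\mapsto\sum_ww(pq)$ on $S^b$ is $W$-invariant. By Schur's lemma it vanishes on $E\times E^\perp$, and it equals $\frac{|W|}{\dim E}(p,q)\,\Theta_E$ on $E\times E$. For $q=J-J_E$ we obtain $\sum_ww(q)^2=0$, so $q=0$ and $J\in E$. Hence
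$$(q,f)\,\Theta_\gamma=\frac{|W|}{\dim E}\,(q,J)\,\Theta_E\qquad\mbox{for all }q\in E.$$
This shows that $J$ is a multiple of $f$. We conclude by taking $q=f$ and using \eqref{eq:kappa}.
\end{proof}

\begin{proposition}\label{prop:indep}The polynomials $\Theta_E$, for $E\in\EE$, are linearly independent.
\end{proposition}
\begin{proof}For a product of groups, the members of $\EE$ are tensor products and the $\Theta_E$ multiply. So we may assume that $G$ is simple. It is enough to consider those $E$ contained in a given $S^b$.

By \cite[1.5, 2.5]{lustrata}, there is one characteristic in which the strata of all these $E$ contain a unipotent class. Indeed, every stratum contains one in characteristic $3$ for type $G_2$, and in characteristic $2$ for the types other than $G_2$ and $E_8$. In type $E_8$, characteristic $2$ misses only one stratum, with $b=12$, and characteristic $3$ misses only four, with $b=10,14,24,32$. The statement does not involve $k$, so we may assume that each $E$ under consideration is attached to a unipotent class $\gamma_E$ of $G$.

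Let $\UU=\pi(\NN_1)$ be the unipotent variety and let $x\in\gamma_E$. By Proposition \ref{prop:theta}, the polynomials $J$ attached to the components of $\BB_x$ span $E$. So $\Theta_E$ is a sum of products $qJ$, and \eqref{eq:push} gives
$$\pi_*(c(\Theta_E)\cap[\NN_1])=d_E\,[\gamma_E]\qquad\mbox{in }A^G_*(\UU)$$
for some $d_E\in\Q$. By \eqref{eq:theta} we have $d_E\neq0$. It is therefore enough to show that the $[\gamma_E]$ are linearly independent in the $G$-equivariant $\ell$-adic Borel--Moore homology of $\UU$.

The variety $\UU$ consists of finitely many orbits \cite{lusfin}. The equivariant homology of an orbit is, up to an even shift, the cohomology of the classifying space of a linear algebraic group, so it vanishes in odd degrees. By the long exact sequences, the equivariant homology of any closed $G$-stable subset injects into that of $\UU$. The closures of the $\gamma_E$ are distinct and have the same dimension, so their classes are independent in the homology of their union. The statement follows.
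\end{proof}

\begin{proposition}\label{prop:equivariant}Let $\gamma_1,\ldots,\gamma_l$ be conjugacy classes of the same dimension. If $\sum_in_i[\gamma_i]\equiv0$, then $\sum_in_i\Theta_{\gamma_i}=0$.
\end{proposition}
\begin{proof}There is a toroidal compactification $X'$ in which all the $\gamma_i$ are in good position. Over $\mathbb C$ this is due to De Concini and Procesi \cite{DP2}. In any characteristic, by \cite[Theorems 1.1 and 1.2]{ulirsch}, it is enough to take a smooth projective subdivision of the chamber in which the tropicalization of the closure of each $\gamma_i$ is a union of cones. Let $Z=\sum_in_i[\gamma_i]$. By Lemma \ref{lem:good}, $\ov Z$ is numerically trivial on $X'$.

Let $O$ be an orbit. The intersection $\ov Z\cdot\ov O$ is proper. So it is a well-defined cycle, which is stable under conjugation by $G$ and also represents the equivariant product. Then $\rho_{O*}(\ov Z\cdot\ov O)$ is a numerically trivial combination of closures of diagonal $G$-orbits in $G/P_I\times G/P_I^-$. These closures are numerically independent, because they cut out distinct Schubert varieties on a fiber of the first projection. Hence $\rho_{O*}(\ov Z\cdot\ov O)$ is the zero cycle. By the second part of Lemma \ref{lem:span} and the projection formula, the equivariant intersection number of $\ov Z$ with any class in $A_*^T(X')$ vanishes.

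We apply this to $[\ov T]$. It remains to check that $\ov T$ and $\ov{\gamma_i}$ do not meet outside $G$, for then their equivariant intersection number is $\Theta_{\gamma_i}$. It is enough to do so in $X\subset\mathbb P({\rm End}\,M)$, whose boundary consists of singular matrices. Let $\tilde x\in GL(M)$ represent an element of $\gamma_i$. A matrix representing a point of $\ov{\gamma_i}$ has the characteristic polynomial of a scalar multiple of $\tilde x$. If it is singular, this scalar is $0$ and the matrix is nilpotent. The points of $\ov T$, on the other hand, are represented by non-zero diagonal matrices.
\end{proof}

We can now prove the main result. Here $G$ need not be adjoint.

\begin{theorem}\label{thm:main}Let $G$ be a connected semisimple group over an algebraically closed field, and let $x,y\in G$. The following are equivalent.
\begin{enumerate}
\item The elements $x$ and $y$ lie in the same stratum.
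\item $[\gamma_x]\equiv t\,[\gamma_y]$ for some rational number $t>0$.
\item $[G^y]\equiv t'\,[G^x]$ for some rational number $t'>0$.
\item The degrees $\deg_\lambda$ of the centralizers of the images of $x$ and $y$ in $G_{\rm ad}$ are proportional as functions of the dominant weight $\lambda$.
\end{enumerate}
If these conditions hold, then $t=t'$. Moreover, if $x_1,\ldots,x_l$ lie in distinct strata, then the numerical classes $[\gamma_{x_i}]$ are linearly independent, and so are the numerical classes $[G^{x_i}]$.
\end{theorem}
\begin{proof}By Lemma \ref{lem:isogeny} we may assume that $G$ is adjoint. By Corollary \ref{cor:cent} and Theorems \ref{thm:degree} and \ref{thm:classes}, condition 1 implies the other three, with $t=t'=\kappa_y/\kappa_x$.

Linear independence is Corollary \ref{cor:cent} for centralizers. For conjugacy classes it follows from Propositions \ref{prop:equivariant}, \ref{prop:theta} and \ref{prop:indep}. In particular $t$ and $t'$ are unique, and each of conditions 2 and 3 implies condition 1.

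Finally, by (a) and (b) in the proof of Theorem \ref{thm:degree}, the operator $\prod_{\alpha\in\Delta}\partial_\alpha$ takes the polynomial $\lambda\mapsto\deg_\lambda G^x$ to a positive multiple of $\Theta_{E_x}$. So condition 4 implies condition 1 by Proposition \ref{prop:indep}.
\end{proof}

\section{Double cosets, products and spherical classes}\label{sec:appl}

In this section we translate Theorem \ref{thm:main} into statements about dimensions. For subvarieties $Z$ and $Y$ of $G$ we put $\delta(Z,Y)=\max_{g\in G}\dim ZgY$.

\begin{lemma}\label{lem:products}If $[Z]\equiv t\,[Z']$ with $t>0$, then $\delta(Z,Y)=\delta(Z',Y)$ for every subvariety $Y$ of $G$.
\end{lemma}
\begin{proof}We first show that $\delta(Z,Y)=\dim G$ if and only if there is a subvariety $Y'\subset Y$, of dimension complementary to that of $Z$, such that $(Z\cdot Y'^{-1})>0$. This inequality means that the morphism
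$$Z\times Y'\times G\to G\times G,\qquad(z,y,g)\mapsto(zgy,g)$$
is dominant, so the condition is sufficient. Conversely, assume that $ZgY$ is dense. A general fiber of $(z,y)\mapsto zgy$ has dimension $e=\dim Z+\dim Y-\dim G$, and it embeds in $Y$. Choose $Y'\subset Y$ of codimension $e$ such that its intersection with this fiber has an isolated point. Then the displayed morphism has a fiber with an isolated point, so it is dominant.

It follows that $\delta(Z,Y)=\dim G$ if and only if $\delta(Z',Y)=\dim G$. In general, let $\delta(Z,Y)=\dim G-j$ be attained at $g$. By the first paragraph, applied to the closure of $ZgY$ and to $G$, there is a subvariety $Y_1$ of dimension $j$ such that $ZgYY_1$ is dense. Using the closure of $YY_1$ in place of $Y$, we find that $Z'g'YY_1$ is dense for some $g'$. Thus $\delta(Z',Y)\geq\dim G-j$, and we conclude by symmetry.
\end{proof}

\begin{corollary}\label{cor:orbits}Let $x$ and $y$ lie in the same stratum.
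\begin{enumerate}
\item For every closed subgroup $H$ of $G$, the general double cosets $G^xgH$ and $G^ygH$ have the same dimension.
\item On every irreducible $G$-variety, the general orbits of $G^x$ and of $G^y$ have the same dimension. In particular, $G^x$ has a dense orbit if and only if $G^y$ has one.
\item For every subvariety $Y$ of $G$ we have $\dim\gamma_xY=\dim\gamma_yY$.
\end{enumerate}
\end{corollary}
\begin{proof}Statement 1 follows from Theorem \ref{thm:main} and Lemma \ref{lem:products}, applied to the reduced identity components. Applying it to the stabilizers of points, we see that the maximal dimensions of a $G^x$-orbit and of a $G^y$-orbit agree within each $G$-orbit, whence 2. Statement 3 also follows from Theorem \ref{thm:main} and Lemma \ref{lem:products}, because $\gamma_xgY=g\gamma_xY$.
\end{proof}

For $H=B$, statement 1 says that the codimension of a general $B$-orbit in $\gamma_x$, i.e., the complexity of $\gamma_x$, is constant on strata. In particular, a stratum containing a spherical class consists of spherical classes. In zero or good characteristic this last fact is part of \cite[Theorem 5.8]{carn}.

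\begin{remark}\label{rk:explicit}Let $G$ be adjoint. By Proposition \ref{prop:theta} the constant $\kappa_x$ is determined by $\Theta_{\gamma_x}$, which can be computed by localization on any equivariant resolution of the closure of $\gamma_x$. For $x$ semisimple we get
$$\Theta_{\gamma_x}=\sum_{t\in\gamma_x\cap T}\ \prod_{\alpha\in\Phi,\ \alpha(t)=1}\alpha.$$
Let now ${\rm char}(k)=0$ and $x=\exp e$, where $e$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $h\in{\rm Lie}(T)$. Let $W_h$ be the stabilizer of $h$ in $W$. The Jacobson--Morozov resolution gives
$$\Theta_{\gamma_x}=\sum_{w\in W/W_h}w\Bigl(\prod_{\alpha\in\Phi,\ \alpha(h)\in\{0,1\}}\alpha\Bigr).$$
\end{remark}

\begin{remark}We work out the example in the Introduction. Let $G$ be of type $G_2$ over $\mathbb C$, let $s$ be an involution, and let $u$ be a short root element. The centralizer $G^s$ is $SO_4$, whereas $G^u$ is an extension of $SL_2$ by a $3$-dimensional unipotent group. For both elements $b=2$, and $E$ is the plane of harmonic quadratic forms, so $\Theta_E(\mu)=\frac14|\mu|^4$.

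Give the short roots length $1$, and let $(\sigma_i,\beta_i)$, for $i=1,2,3$, be the pairs of orthogonal positive roots, with $\sigma_i$ short. By Remark \ref{rk:explicit},
$$\Theta_{\gamma_s}=\sum_i\sigma_i^2\beta_i^2=\tfrac98\,|\mu|^4,\qquad\Theta_{\gamma_u}=\tfrac12\sum_i\beta_i^2(\beta_i^2-\sigma_i^2)=\tfrac92\,|\mu|^4.$$
Hence $\kappa_s=8$ and $\kappa_u=2$, so
$$[\gamma_u]\equiv4\,[\gamma_s]\qquad\mbox{and}\qquad[G^s]\equiv4\,[G^u].$$
In other words, a general translate of any $6$-dimensional subvariety of $G$ contains exactly four times as many short root elements as involutions. If $\lambda$ is the highest weight of the $7$-dimensional representation, then $\int_{\Pi_\lambda}|\mu|^4d\mu=\frac7{120}$, and Theorem \ref{thm:degree} gives $\deg_\lambda G^s=84$ and $\deg_\lambda G^u=21$.
\end{remark}

\end{document}
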